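\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[Necessity of the Brezis-Oswald condition]{The Brezis-Oswald condition is necessary\\ exactly when $p\le N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

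\begin{document}

\begin{abstract}
We determine when the monotonicity of $f(t)/t^{p-1}$ is necessary for the uniqueness of positive critical points of
\[
J(v)=\int_\Omega H(Dv)-F(v)\, dx,\qquad v\in W^{1,p}_0(\Omega),\quad \Omega\subseteq\R^N.
\]
Here $H$ is convex and positively $p$-homogeneous, possibly non-smooth, and $f=F'\ge0$ is $(p-1)$-sublinear at infinity. If $p\le N$, every failure of monotonicity produces smooth domains with arbitrarily many critical points. If $p>N$, there are non-monotone reactions for which uniqueness holds in every domain. For smooth $H$ and solutions with mean convex level sets, the optimal dimension-free condition turns out to be the monotonicity of the time map. In particular, for the $p$-Laplacian, uniqueness in all intervals implies uniqueness in all balls of all dimensions.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9cm}
\small
\tableofcontents
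\end{minipage}
\end{center}

\section{Introduction}

Brezis and Oswald \cite{BO} proved that the problem
\[
\begin{cases}
-\Delta u=f(u),\quad u>0 &\text{in $\Omega$}\\
u=0&\text{on $\partial\Omega$}
\end{cases}
\]
has at most one solution when $f(t)/t$ is strictly decreasing. D\'iaz and Sa\'a \cite{DS} did the same for the $p$-Laplacian, where the relevant quotient is
\[
g(t)=\frac{f(t)}{t^{p-1}}.
\]
Mosconi \cite{M} showed that neither the domain nor the energy has to be smooth, and described what happens when $g$ is only non-increasing.

After these results, the monotonicity of $g$ is essentially the only assumption left. Two questions arise.
\begin{enumerate}
\item {\em Arbitrary domains}. If a reaction gives uniqueness in every domain, must $g$ be monotone? In other words, can the Brezis-Oswald theorem be improved at all?
\item {\em Convex domains}. What is the right condition in the convex setting, where uniqueness is used to study the shape of solutions?
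\end{enumerate}
For non-negative sublinear reactions we answer the first question completely, and the answer changes at $p=N$. We answer the second one in balls and, in general convex domains, for solutions with mean convex level sets.

\subsection{Main results}

Throughout the paper $p>1$ and
\begin{itemize}
\item[(H)] $H:\R^N\to[0,\infty[$ is convex, positively $p$-homogeneous and vanishes only at $0$;
\item[(f)] $f:[0,\infty[\,\to[0,\infty[$ is continuous, $f\not\equiv0$ and $g(t)\to0$ as $t\to\infty$.
\end{itemize}
We set $f(t)=f(0)$ for $t<0$, $F(t)=\int_0^tf(s)\,ds$ and
\[
J(v)=\int_\Omega H(Dv)-F(v)\,dx,\qquad v\in W^{1,p}_0(\Omega).
\]
A {\em domain} is a connected open set of finite measure. A {\em solution} is a non-negative, non-trivial energy critical point of $J$, as defined in Section \ref{ecp}. For differentiable $H$ this is a weak solution of $-\dv DH(Du)=f(u)$.

\begin{theorem}\label{thA}
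Let $1<p\le N$ and assume {\rm (H)} and {\rm (f)}.
\begin{enumerate}
\item If $g$ fails to be non-increasing, then for every $k\in\N$ there is a smooth bounded domain with at least $k$ solutions.
\item All solutions in all domains minimise $J$ if and only if $g$ is non-increasing.
\item If $H$ is strictly convex, the following are equivalent:
\begin{itemize}
\item[a)] every domain has at most one solution;
\item[b)] the number of solutions is uniformly bounded over smooth bounded domains;
\item[c)] $g$ is non-increasing, and is not constant on any interval $]0,\delta[$.
\end{itemize}
\end{enumerate}
\end{theorem}

For $p>N$, on the contrary, uniqueness survives perturbations which destroy monotonicity.

\begin{theorem}\label{thB}
Let $p>N$ and assume {\rm (H)}. Let $f_0(t)=t^{p-1}g_0(t)$ be continuous on $[0,\infty[$, positive on $]0,1[$ and zero on $[1,\infty[$. Suppose that $g_0\in C^1(]0,1[)$, that $g_0'\le0$ and that $g_0'<0$ near $0$. Then for every compact $E\subseteq\,]0,1[$ there is $\eps>0$ with the following property. If $\kappa$ is $\eps$-Lipschitz and supported in $E$, the reaction
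\[
f(t)=t^{p-1}\big(g_0(t)+\kappa(t)\big)
\]
has at most one solution in every domain of $\R^N$.
\end{theorem}

\begin{remark}
Some comments on these statements follow.
\begin{itemize}
\item The sufficiency of monotonicity in Theorem \ref{thA} is the result of \cite{M}. What is new is assertion (1) and the necessity in (2) and (3).
\item In Theorem \ref{thB}, take $g_0'(t_*)=0$ and $\kappa'(t_*)>0$ at some point $t_*$. Then $g$ is not monotone, and still uniqueness holds in every domain. For $p\le N$ such a perturbation, however small, gives arbitrarily many solutions.
\item Neither theorem requires $H$ to be differentiable or even. Strict convexity is used only in Theorem \ref{thA} (3).
\end{itemize}
\end{remark}

We turn to convex domains. If $f>0$ on $]0,\infty[$, the {\em time map}
\[
T(M)=\int_0^M\frac{dt}{\big(p'\,(F(M)-F(t))\big)^{1/p}},\qquad M>0,\quad p'=\frac p{p-1},
\]
is half the length of the interval on which the one-dimensional $p$-Laplace problem has a solution with maximum $M$.

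We call $H$ {\em regular} if it is $C^\infty$ with $D^2H>0$ away from the origin. Set $h=(p\,H)^{1/p}$. A solution $u$ is {\em mean convex} if
\beq\label{mc}
Du\ne0\quad\text{and}\quad \dv Dh(Du)\le0\qquad\text{in }\{0<u<\max u\}.
\eeq
The second condition says that the level sets have non-negative anisotropic mean curvature, and it holds when they are convex. Thus log-concave and power concave solutions are mean convex.

\begin{theorem}\label{thC}
Let $p>1$, $N\ge1$ and let $\Omega\subseteq\R^N$ be bounded, open and convex. Assume {\rm (H)} and {\rm (f)}, with $H$ regular and $f$ positive and $C^1$ on $]0,\infty[$. If $T$ is strictly increasing, any mean convex solution is the unique non-negative minimiser of $J$. In particular there is at most one such solution.
\end{theorem}

\begin{corollary}\label{corC}
Let $H(z)=|z|^p/p$ and let $f$ be as in Theorem \ref{thC}. The following are equivalent:
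\begin{itemize}
\item[a)] every bounded interval has at most one solution;
\item[b)] $T$ is strictly increasing;
\item[c)] every ball, in every dimension, has at most one solution.
\end{itemize}
\end{corollary}

\begin{remark}
Theorem \ref{thC} has the following features and limits.
\begin{itemize}
\item Its assumption on $T$ is necessary when $N=1$, so it is the weakest one that works in all dimensions.
\item This assumption involves only averages of $g$, because
\[
T(M)=\int_0^1\Big(p'\int_\theta^1g(M s)\,s^{p-1}\,ds\Big)^{-1/p}d\theta.
\]
It holds when $g$ is strictly decreasing, but it also allows $g$ to increase somewhere.
\item We have not been able to remove mean convexity in general convex domains. It is a real restriction, since for general reactions even stable solutions can have non-convex level sets in convex planar domains \cite{HNS,Z}.
\end{itemize}
\end{remark}

\subsection{Related results and motivations}

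The extensions of \cite{BO} that we know of enlarge the class of operators or of domains, and keep the monotonicity of $g$. See \cite{DS,M}, \cite{BF} for the link with hidden convexity and Picone inequalities, and \cite{BG} for unbounded domains, where the assumption is called the strong KPP condition. Particular non-monotone reactions with several solutions are classical, and in intervals and balls they are studied through time maps and bifurcation \cite{K,S}. Such examples cannot show that monotonicity is necessary, because in intervals and balls it is not. Theorem \ref{thA} has to detect an arbitrarily small increase of $g$ on an arbitrarily short interval.

One reason for interest in uniqueness, stressed in \cite{M}, is its use in proofs of concavity properties such as \cite{BMS}. This suggests looking for the best condition within the class of solutions with convex level sets, which is what Theorem \ref{thC} does.

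Superlinear reactions are outside the scope of this paper. For the Lane-Emden equation, Dancer \cite{D} found multiple solutions in dumbbells and conjectured uniqueness in convex domains. The planar case was recently settled in \cite{BCDT,CLPZZ}. We make no progress on the higher dimensional one.

\subsection{Outline of the proof}

Theorem \ref{thA} combines two classical ideas. Small Dirichlet holes act as an absorption term $\mu\,u^{p-1}$, as discovered in homogenisation theory \cite{CM}. In a large perforated room the solutions are therefore close to constants $t$ with $g(t)=\mu$, and these constants see the pointwise values of $g$. Joining several rooms by thin corridors, as in \cite{D}, lets each room choose its own constant. No homogenisation theorem is needed for this. We cover each room almost without overlap by small Wulff shapes, and take the minimum of explicit radial functions. This gives an exact supersolution whose energy is almost optimal. The radial functions reach zero because $p\le N$.

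For Theorem \ref{thB}, the remainder in the non-smooth Picone inequality of \cite{M} controls the derivative of the ratio of two solutions in one direction, that of the flux. This yields a Hardy inequality which transfers the strict monotonicity of $g$ at low levels to all other levels. Its constant is independent of the domain because, for $p>N$, distinct level sets stay uniformly apart.

For Theorem \ref{thC} we cut the domain along the flux lines of $u$, as in Weinberger's effectless cutting \cite{W}. Each line carries a one-dimensional energy, which is linear in a weight $m$. Mean convexity makes the $P$-function of \cite{Sp} monotone along the line, and this means that $m^{p'}$ is a convex function of $F$. The main observation is that Abel inversion then writes $m$ as a {\em positive} superposition of the weights of one-dimensional solutions. Each of those is a minimiser when $T$ increases.

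\subsection{Structure of the paper}
Section \ref{Spre} collects the facts we need on $H$, on critical points and on supersolutions. Section \ref{Sperf} constructs the perforated domains. Theorem \ref{thB} is proved in Section \ref{Shardy}, and Theorem \ref{thC} with its corollary in Section \ref{Stime}. Section \ref{Smain} completes the proof of Theorem \ref{thA}.

\section{Preliminaries}\label{Spre}

\subsection{Notations}
We write $(x,y)$ for the Euclidean scalar product, $e_1,\dots,e_N$ for the standard basis, $|E|$ for Lebesgue measure and $t_+=\max\{t,0\}$. Functions in $W^{1,p}_0(\Omega)$ are extended by zero. Constants $c,C>0$ may change from line to line.

\subsection{Convex $p$-homogeneous functions}
By (H), $c|z|^p\le H(z)\le C|z|^p$. The function $h=(pH)^{1/p}$ is the gauge of a convex set, hence subadditive. Therefore, for every $\eta>0$,
\beq\label{subadd}
H(z+z')\le(1+\eta)\,H(z)+C_\eta\,|z'|^p.
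\eeq

\begin{lemma}
If $\xi\in\partial H(z_0)$, then $(\xi,z_0)=p\,H(z_0)$, $|\xi|\le C\,H(z_0)^{1/p'}$ and
\beq\label{young}
H(z)\ge\theta^{p-1}(\xi,z)-(p-1)\,\theta^p\,H(z_0)\qquad\forall z\in\R^N,\ \theta\ge0.
\eeq
\end{lemma}

\begin{proof}
The function $t\mapsto H(tz_0)-t\,(\xi,z_0)$ has a minimum on $]0,\infty[$ at $t=1$, which gives the identity. By homogeneity $\theta^{p-1}\xi\in\partial H(\theta z_0)$, and this is \eqref{young}. Optimising in $\theta$ gives $(\xi,z)\le p\,H(z_0)^{1/p'}H(z)^{1/p}$, hence the bound on $|\xi|$.
\end{proof}

Let $\gamma(x)=\max\{(x,z):h(z)\le1\}$ and let $K=\{\gamma<1\}$ be the Wulff shape. If $\gamma$ is differentiable at $x\ne0$, then $h(D\gamma(x))=1$ and $(x,D\gamma(x))=\gamma(x)$. For $s\ge0$ and $z\in\R^N$ we get
\[
H(z)-\frac{s^p}{p}\ge s^{p-1}\big(h(z)-s\big)\ge s^{p-1}\Big(\frac{x}{\gamma(x)},\,z-s\,D\gamma(x)\Big),
\]
that is,
\beq\label{wulff}
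s^{p-1}\,\frac{x}{\gamma(x)}\in\partial H\big(s\,D\gamma(x)\big).
\eeq

\subsection{Energy critical points}\label{ecp}
Under (f), a function $u\in W^{1,p}_0(\Omega)$ is an {\em energy critical point} if it minimises
\[
v\mapsto\int_\Omega H(Dv)-f(u)\,v\,dx
\]
on $W^{1,p}_0(\Omega)$. By the convexity of $H$, minimisers of $J$ are energy critical points. Note also that $J(v_+)\le J(v)$.

By \cite[Sections 2 and 3]{M}, a solution $u$ in a domain is bounded, continuous and positive, and there is $\xi\in L^{p'}(\Omega;\R^N)$ such that
\beq\label{EL}
\xi\in\partial H(Du)\ \text{ a.\,e.},\qquad\int_\Omega(\xi,D\varphi)\,dx=\int_\Omega f(u)\,\varphi\,dx\quad\forall\varphi\in W^{1,p}_0(\Omega).
\eeq
Taking $\varphi=u$ gives
\beq\label{nehari}
p\int_\Omega H(Du)\,dx=\int_\Omega f(u)\,u\,dx.
\eeq

Let $U$ be open, $w\in W^{1,\infty}(U)$ and $q\in L^\infty(U)$. We write $-\Delta_Hw\ge q$ in $U$ if there is a measurable field $\xi\in\partial H(Dw)$ with $-\dv\xi\ge q$ in the sense of distributions. If $w\ge0$ and $q=f(w)$, we call $w$ a {\em supersolution}. The next two lemmas are standard for smooth $H$. The first is Kato's inequality.

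\begin{lemma}\label{kato}
Let $-\Delta_Hw_i\ge q_i$ in $U$, with fields $\xi_i$, for $i=1,\dots,n$. Let $i(x)$ be the first index attaining $w(x)=\min_iw_i(x)$. Then $-\Delta_Hw\ge q_{i(x)}$, with field $\xi_{i(x)}$.
\end{lemma}

\begin{proof}
By induction we may take $n=2$. Let $0\le\varphi\in C^\infty_c(U)$ and $\chi=\min\{1,(w_1-w_2)_+/\delta\}$. Test the first inequality with $(1-\chi)\varphi$, the second with $\chi\varphi$, and add. Since $\partial H$ is monotone, $(\xi_1-\xi_2,D\chi)\ge0$, so
\[
\int_U\big((1-\chi)\,\xi_1+\chi\,\xi_2,D\varphi\big)\,dx\ge\int_U\big((1-\chi)\,q_1+\chi\,q_2\big)\,\varphi\,dx.
\]
Let $\delta\downarrow0$ and note that $Dw=Dw_{i(x)}$ a.\,e.
\end{proof}

\begin{lemma}\label{below}
Let $w$ be a supersolution in a bounded domain $\Omega$. There is an energy critical point $u$, possibly zero, which minimises $J$ on $\{v\in W^{1,p}_0(\Omega):0\le v\le w\}$.
\end{lemma}

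\begin{proof}
Let $\tilde J$ be the functional with the bounded reaction $f(\min\{t_+,w(x)\})$. It has a minimiser $u$, and we can take $u\ge0$ because $f\ge0$. Let $\xi$ be the field of $w$. Then
\[
\tilde J(u)-\tilde J(\min\{u,w\})\ge\int_\Omega\big(\xi,D(u-w)_+\big)-f(w)\,(u-w)_+\,dx\ge0,
\]
so we can also take $u\le w$. As a minimiser, $u$ is an energy critical point of $\tilde J$, hence of $J$. Finally, $\tilde J=J$ on the set in the statement.
\end{proof}

\section{Perforated domains}\label{Sperf}

In this section $1<p\le N$. We first build one cell.

\begin{lemma}\label{cell}
Let $a,\eta>0$. For all small $R>0$ there is a Lipschitz function $\psi_R:\R^N\to[0,a]$ such that:
\begin{enumerate}
\item $\{\psi_R<a\}=RK$ and $\{\psi_R=0\}=\rho_R R\,\overline K$, where $\rho_R>0$;
\item $\rho_R\to0$ and $R^{-N}\int(a-\psi_R)\,dx\to0$ as $R\to0$;
\item $-\Delta_H\psi_R\ge f(\psi_R)\,{\bf 1}_{RK}$ in $\{\psi_R>0\}$;
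\item $p\int H(D\psi_R)\,dx\le(g(a)+2\eta)\,a^p\,|RK|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\max_{[0,a]}f$ and fix $r_0\in\,]0,1[$ with $A\,r_0^N\le\eta\,a^{p-1}$. Define
\[
q=\big(f(a)+\eta\,a^{p-1}\big){\bf 1}_{[0,1[}+A\,{\bf 1}_{[0,r_0[},\qquad
\Theta(r)=\int_r^\infty\Big(\rho^{1-N}\int_\rho^\infty s^{N-1}q(s)\,ds\Big)^{\frac1{p-1}}d\rho.
\]
The function $\Theta$ is strictly decreasing on $]0,1]$ and vanishes on $[1,\infty[$. Since $p\le N$, we have $\Theta(0^+)=\infty$. Hence
\[
\psi_R(x)=\Big(a-R^{p'}\,\Theta\big(\gamma(x)/R\big)\Big)_+
\]
satisfies (1) and (2).

Put $r=\gamma(x)/R$. By \eqref{wulff}, the field
\[
\xi(x)=x\,r^{-N}\int_r^\infty s^{N-1}q(s)\,ds
\]
belongs to $\partial H(D\psi_R)$ a.\,e. in $\{\psi_R>0\}$. It is locally Lipschitz away from the origin and has bounded support. Since $(x,Dr)=r$, it satisfies $-\dv\xi=q(r)$.

Where $r<r_0$ we have $q(r)\ge A\ge f(\psi_R)$. Where $r_0\le r<1$ we have $\psi_R\to a$ uniformly as $R\to0$, so $q(r)\ge f(\psi_R)$ for small $R$. This proves (3). Finally, integration by parts gives
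\[
p\int H(D\psi_R)\,dx=\int(\xi,D\psi_R)\,dx=\int q(r)\,\psi_R\,dx\le a\,\big(f(a)+2\eta\,a^{p-1}\big)\,|RK|.\qedhere
\]
\end{proof}

\begin{lemma}\label{room}
Let $Q$ be an open cube with sides parallel to the axes, and let $a,\eta>0$. For all large $n$ there is a Lipschitz function $\psi=\psi^{(n)}:\R^N\to[0,a]$ such that:
\begin{enumerate}
\item $\{\psi=0\}$ is a finite union of disjoint compact convex subsets of $Q$;
\item $\psi<a$ on $\overline Q$, and $\psi=a$ at distance at least $1$ from $Q$;
\item $-\Delta_H\psi\ge f(\psi)\,{\bf 1}_{\{\psi<a\}}$ in $\{\psi>0\}$;
\item $p\int H(D\psi)\,dx\le(1+\eta)\,(g(a)+2\eta)\,a^p\,|Q|$.
\end{enumerate}
Moreover $\psi^{(n)}\to a$ in $L^1(Q)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We claim that $[0,1]^N$ is covered by finitely many sets $x_i+r_iK$, with distinct centres $x_i\in\,]0,1[^N$ and
\[
\sum_i|r_iK|\le1+\eta.
\]
By Vitali's theorem, finitely many disjoint sets of this form, contained in the open cube, cover all but a compact set of arbitrarily small measure. The cubes of a fine subdivision of $[0,1]^N$ which meet this remainder also have small total measure. Each of them lies in a concentric set $x+rK$ of comparable volume. A small perturbation of the centres makes them distinct, and the claim follows.

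Let $\ell$ be the side of $Q$. Divide $\overline Q$ into $n^N$ cubes $y+[0,\ell/n]^N$ and set
\[
\psi(x)=\min_{y,\,i}\ \psi_{r_i\ell/n}\Big(x-y-\frac\ell n\,x_i\Big).
\]
Property (1) holds for large $n$ because $\rho_R\to0$, and (2) follows from the covering. Property (3) follows from Lemmas \ref{kato} and \ref{cell}. Both $H(D\psi)$ and $a-\psi$ are bounded a.\,e. by the sums of the corresponding quantities over the cells. This gives (4) and the convergence.
\end{proof}

\begin{proposition}\label{many}
Suppose that $g$ fails to be non-increasing, and let $k\ge2$. There is a smooth bounded domain with $k$ distinct solutions, at most one of which minimises $J$.
\end{proposition}

\begin{proof}
{\em Step 1: the two levels.} Choose $b>0$ such that $\mu:=\inf_{]0,b]}g<g(b)$. The function
\[
W(t)=\frac\mu p\,t^p-F(t)
\]
is non-increasing and non-positive on $[0,b]$. Choose $b_0\in\,]0,b[$ and $\eta_0\in\,]0,1[$ with $g\ge\mu+\eta_0$ on $[b_0,b]$. Then $\sigma:=W(b_0)-W(b)>0$. For $\eta\in\,]0,\eta_0[$, to be fixed below, pick $a\in\,]0,b]$ with $g(a)\le\mu+\eta$. Necessarily $a<b_0$, hence
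\beq\label{gap}
W(b)\le W(a)-\sigma.
\eeq
By \eqref{nehari}, any energy critical point $u$ with $0\le u\le a$ in a domain $\Omega$ satisfies
\beq\label{low}
J(u)=\int_\Omega\frac{f(u)\,u}p-F(u)\,dx\ge\int_\Omega W(u)\,dx\ge W(a)\,|\Omega|.
\eeq

\medskip
{\em Step 2: rooms and corridors.} Let $\ell>4$. On the slab $\{0<x_N<\ell\}$ consider
\[
w(x)=L\,\big(1-(1-x_N/\ell)^{p'}\big).
\]
Take $\xi_0\in\partial H(e_N)$. The field $(\partial_Nw)^{p-1}\xi_0$ shows that $-\Delta_Hw\ge c_\ell\,L^{p-1}$, where $c_\ell>0$ does not depend on $L$. By (f), $\max_{[0,L]}f=o(L^{p-1})$. We can thus fix $L$ so large that $w$ is a supersolution and $w\ge b$ for $x_N\ge1$. Then we fix $\delta\in\,]0,1[$ such that $w<a$ for $x_N\le\delta$. For $j=1,\dots,k$ let $Q_j=\,]0,\ell[^N+2j\ell\,e_1$, and set
\[
U=\Big(]2\ell,(2k+1)\ell[\ \times\ ]0,\ell[^{N-2}\times\ ]0,\delta[\Big)\cup\bigcup_{j=1}^kQ_j.
\]
This is a connected open set, and
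\beq\label{vol}
|U|\le k\,\ell^N+2k\,\ell^{N-1}.
\eeq
Apply Lemma \ref{room} to each $Q_j$, and let $\psi$ be the minimum of the resulting functions. Since $N\ge2$, the open set $U'=U\cap\{\psi>0\}$ is connected.

We have $\min\{w,\psi\}<a$ throughout $U'$. By Lemma \ref{kato}, this minimum is therefore a supersolution in $U'$. Define on $U'$
\[
w_j=\begin{cases}w&\text{if }(2j-\frac12)\,\ell<x_1<(2j+\frac32)\,\ell\\[2pt] \min\{w,\psi\}&\text{otherwise.}\end{cases}
\]
Near the interfaces we have $\psi=a>w$, so the two functions and their fields coincide there. Hence $w_j$ is a supersolution in $U'$, and
\beq\label{local}
\{w_j>a\}\subseteq Q_j.
\eeq

\medskip
{\em Step 3: a competitor.} On each $Q_i$ let $\zeta=\min\{1,({\rm dist}(\cdot,\partial Q_i)-1)_+\}$. Fix $j$, and put $t_j=b$ and $t_i=a$ for $i\ne j$. Define
\[
v_j=\frac{t_i}a\,\zeta\,\psi\quad\text{in }Q_i,\qquad v_j=0\quad\text{outside }\bigcup_iQ_i.
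\]
Since $w\ge b$ on the support of $\zeta$, we have $0\le v_j\le w_j$ in $U'$. By \eqref{subadd} and Lemma \ref{room},
\[
\int_{Q_i}H(Dv_j)\,dx\le(1+\eta)^2(\mu+3\eta)\,\frac{t_i^p}p\,\ell^N+C_\eta\,b^p\,\ell^{N-1}
\]
and
\[
\lim_{n\to\infty}\int_{Q_i}F(v_j)\,dx=\int_{Q_i}F(t_i\,\zeta)\,dx\ge F(t_i)\,(\ell-4)^N.
\]
Summing over $i$ and using \eqref{gap}, we get
\[
\limsup_{n\to\infty}J(v_j)\le\big(k\,W(a)-\sigma+C\,k\,\eta\big)\,\ell^N+C_\eta\,k\,\ell^{N-1}.
\]
Here $C$ depends only on $p$, $\mu$ and $b$, and $C_\eta$ does not depend on $\ell$. Fix $\eta$ with $Ck\eta\le\sigma/2$. Then take $\ell$ large, which determines $L$ and $\delta$, and finally take $n$ large. By \eqref{vol} we obtain
\beq\label{high}
J(v_j)<W(a)\,|U|,\qquad j=1,\dots,k.
\eeq

\medskip
{\em Step 4: conclusion.} Replace $v_j$ by $(v_j-s)_+$ with $s>0$ small. Then \eqref{high} still holds and each $v_j$ has compact support in $U'$. Choose a smooth domain $\Omega\Subset U'$ containing these supports. Lemma \ref{below} gives energy critical points $u_j$ in $\Omega$ with $0\le u_j\le w_j$ and
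\[
J(u_j)\le J(v_j)<W(a)\,|U|\le W(a)\,|\Omega|.
\]
By \eqref{low} the set $\{u_j>a\}$ has positive measure, and by \eqref{local} it lies in $Q_j$. So $u_1,\dots,u_k$ are distinct solutions.

Suppose that $u_i$ and $u_j$ both minimise $J$, with $i\ne j$. Since
\[
J(\min\{u_i,u_j\})+J(\max\{u_i,u_j\})=J(u_i)+J(u_j),
\]
the function $\min\{u_i,u_j\}$ is a minimiser too. It is thus an energy critical point with values in $[0,a]$ and energy below $W(a)|\Omega|$. This contradicts \eqref{low}.
\end{proof}

\section{A Hardy inequality for $p>N$}\label{Shardy}

In this section $p>N$ and $f=0$ on $[1,\infty[$. Testing \eqref{EL} with $(u-1)_+$ shows that all solutions satisfy $u\le1$.

Let $u,v$ be solutions in the same domain $\Omega$, let $\xi$ be the field of $u$ in \eqref{EL}, and put $\theta=v/u$. By \eqref{young}, the Picone remainder
\[
\cD(u,v)=H(Dv)-\theta^{p-1}(\xi,Dv)+(p-1)\,\theta^p\,H(Du)
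\]
is non-negative. The same holds with $v/(u+\delta)$ in place of $\theta$. As in \cite{M}, test \eqref{EL} with $v^p/(u+\delta)^{p-1}$ and let $\delta\downarrow0$. Fatou's lemma, monotone convergence and \eqref{nehari} for $v$ give
\[
p\int_\Omega\cD(u,v)\,dx+\int_\Omega g(u)\,v^p\,dx\le\int_\Omega g(v)\,v^p\,dx<\infty.
\]
Exchanging $u$ and $v$ and adding, we find
\beq\label{picone}
p\int_\Omega\cD(u,v)+\cD(v,u)\,dx\le\int_\Omega\big(g(u)-g(v)\big)\,(u^p-v^p)\,dx.
\eeq

\begin{lemma}[Hardy inequality]\label{hardy}
Let $0<\tau<1/5$ and $f\le A$. There is $C=C(N,p,H,A,\tau)$, independent of $\Omega$, such that
\[
\int_{\{u\ge3\tau\}}f(u)\,(1-u)\,(u-v)^2\,dx\le C\int_{\{\tau\le u\le4\tau\}}(u-v)^2\,dx+C\int_\Omega\cD(u,v)\,dx.
\]
\end{lemma}

\begin{proof}
Write $\cD=\cD(u,v)$ and $\omega=\min\{(\theta-1)^2,1/4\}\in W^{1,p}_{\rm loc}(\Omega)$. Since $0<u,v\le1$,
\beq\label{omega}
\tfrac14\,(u-v)^2\le\omega\le\tau^{-2}(u-v)^2\qquad\text{in }\{u\ge\tau\}.
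\eeq

{\em Step 1: a pointwise bound.} We claim that
\beq\label{point}
|(\xi,D\omega)|\le H(Du)\,\omega+C\,\cD\qquad\text{a.\,e. in }\{u\ge\tau\}.
\eeq
The left side vanishes a.\,e. where $Du=0$ or $|\theta-1|\ge1/2$. Elsewhere define $\Lambda$ by $(\xi,Dv)=p\,H(Du)\,\Lambda$. Then
\[
(\xi,D\omega)=\frac{2p}u\,(\theta-1)\,(\Lambda-\theta)\,H(Du).
\]
Using \eqref{young} with parameter $\Lambda_+$ gives $H(Dv)\ge\Lambda_+^p\,H(Du)$. Hence
\[
\cD\ge H(Du)\,\big[\Lambda_+^p-\theta^p-p\,\theta^{p-1}(\Lambda-\theta)\big]\ge c\,H(Du)\,\min\big\{|\Lambda-\theta|^2,|\Lambda-\theta|\big\}.
\]
Indeed, the bracket is convex in $\Lambda$ and vanishes to second order at $\theta\in[1/2,3/2]$, and its second derivative is bounded below by a positive constant for $|\Lambda-\theta|\le1/4$. Now \eqref{point} follows from Young's inequality if $|\Lambda-\theta|\le1$, and from $|\theta-1|\le1/2$ otherwise.

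\medskip
{\em Step 2: level sets stay apart.} Test \eqref{EL} with $u\,\zeta^p$, where $\zeta$ is a cut-off between concentric balls of radii $1$ and $2$. Since $u\le1$ and $|\xi|\le C\,H(Du)^{1/p'}$, we get $\int_B|Du|^p\,dx\le C$ for every unit ball $B\subseteq\R^N$. As $p>N$, Morrey's inequality gives $\rho=\rho(N,p,H,A,\tau)>0$ such that
\beq\label{equi}
|u(x)-u(y)|\le\tau\qquad\text{whenever }|x-y|\le\rho.
\eeq
Moreover $u$ vanishes outside $\Omega$ and at infinity, so $\{u\ge\tau\}$ is a compact subset of $\Omega$.

\medskip
{\em Step 3: a Caccioppoli inequality.} Let $S=\{2\tau\le u\le3\tau\}$ and $\zeta=(1-{\rm dist}(\cdot,S)/\rho)_+$, with $\zeta=0$ if $S$ is empty. By \eqref{equi}, $\zeta$ is supported in $\{\tau\le u\le4\tau\}$. Testing \eqref{EL} with $u\,\omega\,\zeta^p$ and using \eqref{point}, we get
\[
(p-1)\int H(Du)\,\omega\,\zeta^p\,dx\le A\int\omega\,\zeta^p\,dx+C\int\cD\,dx+C\int\omega\,H(Du)^{1/p'}\zeta^{p-1}|D\zeta|\,dx.
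\]
Young's inequality then gives
\beq\label{cacc}
\int_SH(Du)\,\omega\,dx\le C\int_{\{\tau\le u\le4\tau\}}\omega\,dx+C\int_\Omega\cD\,dx.
\eeq

{\em Step 4: conclusion.} Let $\chi$ be the continuous function which equals $0$ on $[0,2\tau]$, equals $1-t$ on $[3\tau,1]$, and is affine in between. Testing \eqref{EL} with $\chi(u)\,\omega$ and using \eqref{point}, we get
\[
\int_\Omega f(u)\,\chi(u)\,\omega\,dx\le\int_\Omega\big(p\,\chi'(u)+\chi(u)\big)\,H(Du)\,\omega\,dx+C\int_\Omega\cD\,dx.
\]
The factor $p\,\chi'(u)+\chi(u)$ is bounded, and it is non-positive outside $S$. The lemma follows from \eqref{cacc} and \eqref{omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Fix $\tau<1/5$ such that $E\subseteq[3\tau,1[$ and $g_0'<0$ on $]0,5\tau]$. Since $|\kappa|\le\eps$, for small $\eps$ we have $f_0/2\le f\le2f_0$. So $f$ satisfies (f), and the constants below do not depend on $\kappa$ or $\Omega$.

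Let $u,v$ be solutions in $\Omega$, and set
\[
G=\big(g_0(v)-g_0(u)\big)\,(u^p-v^p)\ge0,\qquad Y=\int_\Omega p\,\cD(u,v)+p\,\cD(v,u)+G\,dx.
\]
By \eqref{picone},
\beq\label{Y}
Y\le\int_\Omega\big(\kappa(u)-\kappa(v)\big)(u^p-v^p)\,dx\le p\,\eps\int_{\{u\in E\}\cup\{v\in E\}}(u-v)^2\,dx<\infty.
\eeq
The function $g_0$ is non-increasing, with $g_0'\le-c$ on $[\tau/2,5\tau]$. Hence $G\ge c\,(u-v)^2$ where $\tau\le u\le4\tau$. Also $f(t)(1-t)\ge c$ on $E$. Lemma \ref{hardy} therefore gives
\[
\int_{\{u\in E\}}(u-v)^2\,dx\le C\,Y,
\]
and the same holds with $u$ and $v$ exchanged. By \eqref{Y} we get $Y\le C\eps\,Y$. Thus $Y=0$ if $\eps$ is small.

The right side in Lemma \ref{hardy} now vanishes for every smaller $\tau$ as well. So $u=v$ where $u<1$ and, by symmetry, where $v<1$. At the remaining points $u=v=1$.
\end{proof}

\section{The time map}\label{Stime}

In this section $f$ is as in Theorem \ref{thC}. Let $m\ge0$ be a non-increasing, locally absolutely continuous weight on $]0,M[$ with $m'/f\in L^1(0,M)$. Call $V:\,]0,M[\,\to[0,\infty[$ {\em admissible} if it is bounded, of class $C^1$ and $V(0^+)=0$. Define
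\[
\cE_m(V)=\int_0^M\frac{m(t)}p\,\big(V'(t)\big)_+^p+\frac{m'(t)}{f(t)}\,F(V(t))\,dt.
\]
The weights which come from one-dimensional solutions are
\[
m_P(t)=\big(p'\,(P-F(t))\big)_+^{1/p'},\qquad P\ge0.
\]

\begin{lemma}\label{oned}
Suppose that $T$ is strictly increasing, and let $P=F(M)$ with $M>0$. Then $\cE_{m_P}(V)\ge\cE_{m_P}({\rm id})$ for every admissible $V$. Equality holds only if $V(t)=t$ on $]0,M[$.
\end{lemma}

\begin{proof}
Let $\cI(P)=\int_0^\infty m_P\,dt$. By Tonelli's theorem $\cI(P)=\int_0^PT(F^{-1}(s))\,ds$. So $\cI$ is strictly convex, and $T(M)$ is a subgradient of $\cI$ at $P$.

On $]0,M[$ put $e=-m_P'/f=(p'(P-F))^{-1/p}$. Then $m_P=e^{1-p}$ and $\int_0^Me\,dt=T(M)$. Let $\tilde P=F(\sup V)$. Young's inequality gives
\beq\label{cal}
\frac{e^{1-p}}p\,(V')_+^p+e\,\big(\tilde P-F(V)\big)\ge m_{\tilde P}(V)\,(V')_+.
\eeq
Integrating, we obtain
\[
\cE_{m_P}(V)\ge\cI(\tilde P)-\tilde P\,T(M)\ge\cI(P)-P\,T(M)=\cE_{m_P}({\rm id}).
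\]
In case of equality, $\tilde P=P$ and \eqref{cal} is an equality. Then $e(V)\,V'=e(t)$ as long as $V<M$. Since $V(0^+)=0$, this gives $V(t)=t$.
\end{proof}

\begin{lemma}[Positive Abel inversion]\label{abel}
Let $0<\alpha<1$. Let $y:[0,X[\,\to\R$ be continuous and convex, with $y(0)=0$ and $y>0$ on $]0,X[$. There is a non-negative Radon measure $\nu$ on $[0,X[$, whose support contains $0$, such that
\[
y(x)^\alpha=\int(x-s)_+^\alpha\,d\nu(s)\qquad\forall x\in[0,X[.
\]
\end{lemma}

\begin{proof}
The function $y$ is strictly increasing. For $0<x<X$ define
\[
n(x)=\int_0^x(y^\alpha)'(s)\,(x-s)^{-\alpha}\,ds.
\]
The change of variable $s=s_\lambda(x):=y^{-1}(\lambda\,y(x))$ gives
\[
n(x)=\alpha\int_0^1\lambda^{\alpha-1}(1-\lambda)^{-\alpha}\left(\frac{y(x)-y(s_\lambda(x))}{x-s_\lambda(x)}\right)^\alpha d\lambda.
\]
Both endpoints of the interval $[s_\lambda(x),x]$ increase with $x$. By convexity the slope in the integrand is non-decreasing in $x$, and so is $n$. Extend $n$ by zero to $x\le0$. Tonelli's theorem gives
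\[
\int(x-s)_+^\alpha\,dn(s)=\alpha\int_0^xn(s)\,(x-s)^{\alpha-1}\,ds=\frac{\pi\alpha}{\sin\pi\alpha}\,y(x)^\alpha.
\]
So a multiple of $dn$ has the required property. Its support contains $0$ because $y>0$ on $]0,X[$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Solutions belong to $C^{1}(\Omega)$ by \cite{T}, and are $C^2$ where their gradient does not vanish. They vanish continuously on $\partial\Omega$. This follows by comparison, at each supporting hyperplane, with a one-dimensional function like $w$ in the proof of Proposition \ref{many}.

Let $u$ be a mean convex solution and $M=\max u$. By (f), $J$ is coercive and has non-negative minimisers. Let $v$ be any of them. It is either zero or a solution. We must show that $v=u$.

\medskip
{\em Step 1: flux lines.} On $\Omega'=\{0<u<M\}$ set
\[
s=h(Du),\qquad{\bf n}=Dh(Du),\qquad Z={\bf n}/s.
\]
Then $DH(Du)=s^pZ$ and $(Z,Du)=1$. Let $\Sigma=\{u=M/2\}$. The field $Z$ is $C^1$, and the sets $\{t_1\le u\le t_2\}$ with $0<t_1<t_2<M$ are compact in $\Omega'$. So the flow of $Z$ gives a diffeomorphism $\Phi:\Sigma\,\times\,]0,M[\,\to\Omega'$ with $u(\Phi(z,t))=t$.

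Let $\cJ>0$ be the Jacobian of $\Phi$. Along each line, any $C^1$ function $\phi$ satisfies $\partial_t(\phi\,\cJ)=\cJ\dv(\phi\,Z)$. Put $m=s^p\cJ$. The equation and \eqref{mc} give
\beq\label{flux}
\partial_tm=-f(t)\,\cJ,\qquad\partial_t(s\,\cJ)=\cJ\dv{\bf n}\le0.
\eeq
As $t\uparrow M$ we have $s\to0$ uniformly, while $s\cJ$ stays bounded. Hence $m=s^{p-1}(s\cJ)\to0$ uniformly. By the divergence theorem, $\int_\Sigma m(z,t)\,dz=\int_{\{u>t\}}f(u)\,dx$. It follows that $|\{u=M\}|=0$.

Let $V_z(t)=v(\Phi(z,t))$, which is admissible. Since $V_z'=({\bf n},Dv)/s\le h(Dv)/s$, we have $p\,H(Dv)\ge s^p\,(V_z')_+^p$. By \eqref{flux}, $\partial_tm/f$ is integrable on almost every line, and
\beq\label{tubes}
J(v)\ge\int_\Sigma\cE_{m(z,\cdot)}(V_z)\,dz,\qquad J(u)=\int_\Sigma\cE_{m(z,\cdot)}({\rm id})\,dz.
\eeq

{\em Step 2: decomposition of the weight.} Fix $z$ and let $\Pi=F(t)+s^p/p'$ along the corresponding line. The equation reads
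\[
-f(u)=(p-1)\,s^{p-2}\,({\bf n},Ds)+s^{p-1}\dv{\bf n}.
\]
Therefore $\partial_t\Pi=-s^{p-1}\dv{\bf n}\ge0$. Regard $y=m^{p'}$ as a function of $x=F(M)-F(t)$. By \eqref{flux},
\[
\frac{y}{y_x}=\frac{s^p}{p'}=\Pi-F(M)+x.
\]
Differentiating in $x$ gives $y\,y_{xx}/y_x^2=-\Pi_x\ge0$. Thus $y$ is convex and positive, with $y(0^+)=0$. Apply Lemma \ref{abel} with $\alpha=1/p'$ and return to the variable $t$. We find a measure $\nu_z\ge0$ on $]0,F(M)]$, whose support contains $F(M)$, such that
\[
m(z,t)=\int m_P(t)\,d\nu_z(P).
\]
By Tonelli's theorem, $\partial_tm=\int m_P'\,d\nu_z(P)$ for a.\,e. $t$.

\medskip
{\em Step 3: conclusion.} Apply Tonelli's theorem to each of the two terms of $\cE$. For a.\,e. $z$ we get
\[
\cE_{m(z,\cdot)}(V_z)-\cE_{m(z,\cdot)}({\rm id})=\int\big[\cE_{m_P}(V_z)-\cE_{m_P}({\rm id})\big]\,d\nu_z(P).
\]
The integrand is non-negative by Lemma \ref{oned}, applied on $]0,F^{-1}(P)[$. Since $J(v)\le J(u)$, \eqref{tubes} forces it to vanish for a.\,e. $z$ and $\nu_z$-a.\,e. $P$. For such $z$ and $P$, Lemma \ref{oned} gives $V_z(t)=t$ on $]0,F^{-1}(P)[$. As $F(M)$ lies in the support of $\nu_z$, this holds on all of $]0,M[$. Hence $v=u$.
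\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Each $M>0$ is the maximum of a solution on an interval of length $2T(M)$. So a) implies that $T$ is injective. Moreover $T$ is continuous, and $T(M)\ge M\,(p'F(M))^{-1/p}\to\infty$ as $M\to\infty$ by (f). This gives b).

Assume b). We use the symmetry theorem of Damascelli and Sciunzi \cite{DSc}. It states that, for $N\ge2$ and $f$ continuous on $[0,\infty[$, positive and locally Lipschitz on $]0,\infty[$, every positive solution of $-\Delta_pu=f(u)$ in a ball, $C^1$ up to the boundary and zero there, is radial. Our solutions are bounded, so they have this regularity by \cite{L}. Since $f>0$, the radial equation gives $\partial_ru<0$ for $r>0$. Hence all solutions are mean convex. For $N=1$ this is clear from the equation. Theorem \ref{thC} gives c). Finally, c) contains a).
\end{proof}

\section{Main result}\label{Smain}

We use the following statements from the final section of \cite{M}. Assume (H) and (f), and let $g$ be non-increasing. Then every solution in a domain minimises $J$ among non-negative functions, and hence on $W^{1,p}_0(\Omega)$. If moreover $H$ is strictly convex and a solution $u$ is not the only one, then $g$ is constant on $]0,\|u\|_\infty]$. The last fact is shown in the proof of assertion (4) of the main theorem of that section.

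\begin{proof}[Proof of Theorem \ref{thA}]
Assertion (1) is contained in Proposition \ref{many}. With $k=2$, the same proposition gives a solution which does not minimise $J$ whenever $g$ fails to be non-increasing. Together with the result just quoted, this proves (2).

In (3), c) implies a) by \cite{M}, and a) clearly implies b). Assume b). By (1), $g$ is non-increasing. Suppose that $g\equiv\lambda$ on some interval $]0,\delta[$. Then $\lambda>0$, because $f\not\equiv0$. By scaling, there is a ball $B$ such that
\[
\min\Big\{p\int_BH(Dv)\,dx:\ v\in W^{1,p}_0(B),\ v\ge0,\ \int_Bv^p\,dx=1\Big\}=\lambda.
\]
A minimiser $\varphi$ is an energy critical point for the reaction $\lambda\,t_+^{p-1}$, and it is bounded by \cite[Section 4]{M}. Then $t\,\varphi$ is a solution in $B$ for every small $t>0$. This contradicts b), and proves c).
\end{proof}

\end{document}
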